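# Approximation Algorithms for Sum Coloring of Perfect Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Minimum Sum Coloring (MSC)* problem we are given a graph with vertex weights. The goal is to color it properly with positive integers so that the weighted sum of the colors is minimized. For perfect graphs the best known approximation ratio has been 3.591, due to Gandhi, Halldórsson, Kortsarz and Shachnai (2008), and DeHaan and Friggstad (2024) asked whether it can be improved. We give a 3.3-approximation algorithm. It uses a time-indexed configuration LP like the one that Hajiaghayi, Khandekar, Khani and Kortsarz used for Movement Repairmen, with stable sets in place of paths. We round the LP by concatenating blocks of colors of geometrically increasing size, or by sampling stable sets. The main new step is to let a vertex hold several colors of a block and keep the earliest one. We also improve the ratio for preemptive sum multicoloring of perfect graphs from 5.436 to 4. Finally, we give a 0.65-approximation for the maximum $k$-colorable subgraph of a perfect graph, which answers the question of whether $1-1/e$ can be beaten.

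## 1 Introduction

The *Minimum Sum Coloring* problem asks for a proper coloring of a graph in which the average color is as small as possible. It was introduced by Kubicka and Schwenk [KS89]. Bar-Noy et al. [BBH+98] show that repeatedly removing a maximum stable set is a 4-approximation, and this can be done in polynomial time on perfect graphs. The problem is APX-hard already on bipartite graphs [BK98], where a recent preprint identifies $33/32$ as the approximation threshold [Bip26].

Halldórsson, Kortsarz and Shachnai [HKS03] give a 1.796-approximation for interval and comparability graphs. Gandhi et al. [GHKS08] obtain twice this ratio, 3.591, for all perfect graphs. To our knowledge this bound has not been improved since. DeHaan and Friggstad [DF24] extend the ratio $1.796+\epsilon$ to chordal graphs and leave open whether 3.591 can be improved for perfect graphs.

We improve it. We state the problem together with its multicoloring version, since one LP serves both.

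**Definition 1.** An instance of *Preemptive Sum Multicoloring (pSMC)* consists of the following.

- A graph $G=(V,E)$ with $n$ vertices.
- An integer weight $w_v\ge 0$ and an integer demand $p_v\ge 1$ for each vertex $v$.

A solution gives each vertex $v$ a set of $p_v$ positive integers, called colors, so that adjacent vertices get disjoint sets. Let $f(v)$ be the largest color of $v$. The objective is to minimize $\sum_v w_vf(v)$. MSC is the case in which every demand is 1.

The problem models jobs that compete for resources. Vertices are jobs, an edge joins two jobs that cannot run together, and colors are time slots. The objective is then the total weighted completion time. For pSMC the known ratios are 5.436 on perfect graphs [GHKS08] and $16\rho$ on graphs where the maximum-weight stable set can be approximated within $\rho$ [BHK+00].

Section 2 relates MSC to repairman, covering and subgraph problems. Section 3 states our results and outlines the proofs. Section 4 treats MSC: it gives the preliminaries, formulates the LP, solves it, and rounds it. Section 5 treats pSMC, and Section 6 treats the maximum $k$-colorable subgraph problem.

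## 2 Connection of MSC to Other Problems

### 2.1 Connection to repairman problems

In a repairman problem, each client pays the time at which it is first served. Hajiaghayi et al. [HKKK13], building on Chakrabarty and Swamy [CS11], approximate the Movement Repairmen problem in three steps:

1. They write an LP with a variable for every path and time-stamp.
2. They solve it through its dual, absorbing the error of an approximate separation oracle in a relaxed LP.
3. They concatenate sampled paths along geometrically increasing time-stamps.

We follow this plan, with vertices as clients and stable sets as paths. Configuration LPs have been used for sum coloring before, on line graphs [HKS11] and on chordal graphs [DF24].

The random shift of the time-stamps that we use is due to Goemans and Kleinberg [GK98], and it appears in [HKS03, GHKS08]. Rounding at a random $\alpha$-point is a standard tool in scheduling; see [SS97].

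### 2.2 Connection to min-sum set cover

MSC is the min-sum set cover problem whose sets are the stable sets of $G$. Feige, Lovász and Tetali [FLT04] show that 4 is the best possible ratio for general set systems, unless $\mathrm P=\mathrm{NP}$. Bansal, Batra, Farhadi and Tetali [BBFT21] reach 4 by LP rounding, reusing the earlier part of the LP solution at rate $2/t$ at time $t$. Our sampling procedure is a Poisson version of their rounding. We need a finer analysis of it, one that depends on how each vertex is spread over time.

### 2.3 Connection to the maximum $k$-colorable subgraph problem

In the *Maximum $k$-Colorable Subgraph (MkCS)* problem we look for a maximum-weight union of $k$ stable sets. The algorithms of [HKS03, DF24] reduce MSC to solving MkCS exactly or almost exactly. This route is closed for perfect graphs, where MkCS is APX-hard and the known ratio is the $1-1/e\approx0.632$ of the greedy algorithm (see [DF24]). As a first step towards MSC, DeHaan and Friggstad ask whether $1-1/e$ can be beaten on perfect graphs.

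## 3 Results and techniques

All our algorithms are randomized. In Theorems 1 and 2 the ratio always holds and the running time is polynomial in expectation. Our main result is the following.

**Theorem 1.** *There is a 3.3-approximation algorithm for weighted MSC on perfect graphs. The integrality gap of the LP of Section 4.2 on these instances is also at most 3.3.*

The LP spreads each vertex $v$ over the time line. Let $q_v(a)$ be the time by which an $a$ fraction of $v$ is colored. The LP cost of $v$ is essentially $\int_0^1q_v(a)\,da$.

Fix $\alpha\in(0,1]$. The vertices with $q_v(\alpha)\le\alpha k$ contain no clique larger than $k$, so in a perfect graph they can be colored with $k$ colors. Concatenating such blocks for geometrically increasing $k$ costs $v$ about $1.796\,q_v(\alpha)/\alpha$. Choosing $\alpha$ with density $2\alpha$ recovers the ratio 3.591. No other choice of $\alpha$ improves this bound when $v$ is spread uniformly over an initial interval, because then $q_v(\alpha)/\alpha$ is twice its cost for every $\alpha$.

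We improve on this in two ways.

- **Several colors per block.** If an $i\alpha$ fraction of $v$ is colored by time $\alpha k$, we give $v$ as many as $i$ colors of the block. By Lovász's replication lemma the block needs no extra colors. When the colors are put in random order, the first color of $v$ lies about a $1/(i+1)$ fraction of the way through the block, instead of halfway.
- **Sampling.** Sampling stable sets from the LP has ratio 4 in the worst case, but it does much better on vertices that are spread out. We bound its cost by a linear function of $q_v$ that puts most of its weight on small $a$.

Both bounds are linear in $q_v$. We mix the procedures so that the coefficient of $q_v(a)$ is below 3.3 for every $a$.

The sampling procedure does not need perfection, and it handles demands.

**Theorem 2.** *Suppose that a $\rho$-approximate maximum-weight stable set of $G$ can be found in polynomial time for all nonnegative vertex weights. Then pSMC on $G$ with polynomially bounded demands has a $4\rho$-approximation algorithm. In particular, the ratio is 4 on perfect graphs.*

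A simpler mixture of the same two ideas gives our last result.

**Theorem 3.** *There is a polynomial-time algorithm for weighted MkCS on perfect graphs whose expected value is at least 0.65 times the optimum, for every $k$.*

Theorems 1 and 3 answer the two questions of [DF24]. We do not claim that our constants are the best possible.

## 4 The Minimum Sum Coloring Problem

### 4.1 Preliminaries

A graph is *perfect* if in every induced subgraph the chromatic number equals the size of a largest clique. We use two classical facts.

- Replacing each vertex of a perfect graph by a clique, possibly empty, gives a perfect graph [Lov72].
- In a perfect graph, a maximum-weight stable set and a minimum coloring can be found in polynomial time [GLS88].

**Lemma 1.** *Let $G$ be perfect, let $k\ge1$ be real, and let $N:V\to\mathbb Z_{\ge0}$ satisfy $\sum_{v\in Q}N(v)\le k$ for every clique $Q$. In time polynomial in $n$ and $k$ we can find a list of $\lfloor k\rfloor$ stable sets, some possibly empty, such that each $v$ lies in exactly $N(v)$ of them.*

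*Proof.* Replace each $v$ by a clique of $N(v)$ copies. The new graph is perfect and has no clique larger than $\lfloor k\rfloor$, so we can color it with $\lfloor k\rfloor$ colors. The copies of $v$ get distinct colors, and each color class corresponds to a stable set of $G$. ∎

Let $W=\sum_vw_v$ and $H=\sum_vp_v$. We may assume $W\ge1$. For MSC we have $H=n$. Let $\mathrm{OPT}$ be the optimal cost and $\mathcal S$ the family of stable sets of $G$. We keep general demands until Lemma 5, since they are needed in Section 5.

### 4.2 LP formulation for MSC

The variable $x_{S,t}$ indicates that $S\in\mathcal S$ is the class of color $t$. The variable $y_{v,t}$ indicates that $f(v)=t$. Here $t$ ranges over $\{1,\dots,H\}$.

$$
\begin{aligned}
\min\quad&\sum_{v}\sum_t w_v\,t\,y_{v,t}&&&&\textbf{(PLP)}\\
\text{s.t.}\quad&\sum_{S\in\mathcal S}x_{S,t}\le1&&\forall t&&(1)\\
&\sum_{t'\le t}\ \sum_{S\ni v}x_{S,t'}\ge p_v\sum_{t'\le t}y_{v,t'}&&\forall v,t&&(2)\\
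&\sum_ty_{v,t}\ge1&&\forall v&&(3)\\
&x,y\ge0.
\end{aligned}
$$

Constraint (1) allows one stable set per color. Constraint (2) says that a vertex finished by time $t$ has received $p_v$ colors by then. Constraint (3) says that every vertex finishes. Let $\mathrm{LP}$ denote the optimal value.

**Lemma 2.** $\mathrm{LP}\le\mathrm{OPT}\le HW$.

*Proof.* Deleting an unused color and shifting the larger colors down does not increase the cost. So some optimal solution uses only the colors $1,\dots,H$. Its indicator vectors are feasible for PLP. ∎

### 4.3 Solving PLP in polynomial time

The dual of PLP is the following.

$$
\begin{aligned}
\max\quad&\sum_v\lambda_v-\sum_t\beta_t&&&&\textbf{(DLP)}\\
\text{s.t.}\quad&\sum_{v\in S}\ \sum_{t'\ge t}\theta_{v,t'}\le\beta_t&&\forall S\in\mathcal S,\ \forall t&&(4)\\
&\lambda_v\le w_vt+p_v\sum_{t'\ge t}\theta_{v,t'}&&\forall v,t&&(5)\\
&\lambda,\beta,\theta\ge0.
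\end{aligned}
$$

Separating (4) is a maximum-weight stable set problem. For $\rho\ge1$, let $\mathrm{PLP}^{(\rho)}$ be PLP with the right-hand side of (1) replaced by $\rho$. Its dual has the constraints of DLP and the objective $\sum_v\lambda_v-\rho\sum_t\beta_t$. The next lemma adapts the argument of [HKKK13]. For perfect graphs we apply it with $\rho=1$.

**Lemma 3.** *Given a $\rho$-approximation algorithm for maximum-weight stable sets of $G$, we can find in polynomial time a number $\xi\le\mathrm{LP}$ and a feasible solution of $\mathrm{PLP}^{(\rho)}$ of cost at most $\xi+1/4$.*

*Proof.* Fix a value $\xi'$. Run the ellipsoid method [GLS88] on the constraints of DLP together with $\sum_v\lambda_v-\rho\sum_t\beta_t\ge\xi'$. All constraints except (4) are checked directly. For each $t$, we run the given algorithm with vertex weights $\sum_{t'\ge t}\theta_{v,t'}$ and check (4) for the set it returns. There are two possible outcomes.

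1. Some point $(\lambda,\beta,\theta)$ passes all checks. Then for each $t$ every stable set has weight at most $\rho\beta_t$. So $(\lambda,\rho\beta,\theta)$ is feasible for DLP and has value at least $\xi'$. Hence $\xi'\le\mathrm{LP}$.
2. The method stops with polynomially many constraints of type (4) which, together with the remaining constraints, are infeasible. By duality, $\mathrm{PLP}^{(\rho)}$ restricted to the corresponding variables $x_{S,t}$ has a solution of cost less than $\xi'$. This restricted LP has polynomial size, so we can solve it.

By Lemma 2, the second outcome occurs for $\xi'=HW+1$. Binary search over the multiples of $1/4$ finds a value $\xi$ such that $\xi+1/4$ has the second outcome, and either $\xi=0$ or $\xi$ has the first. ∎

### 4.4 Rounding the LP

Fix the solution $(x,y)$ given by Lemma 3. By decreasing $y$ we may assume that (3) holds with equality. Put $C_v=\sum_tt\,y_{v,t}$, so that

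$$\sum_vw_vC_v\le\xi+\tfrac14.\tag{6}$$

We first pass to continuous time, letting color $t$ occupy the interval $J_t=(\rho(t-1),\rho t]$.

**Definition 2.** For $s\in J_t$, let $\mathcal D(s)$ be the distribution that picks each $S$ with probability $x_{S,t}/\rho$, and the empty set with the remaining probability. For $s>\rho H$ it always picks the empty set. Define

$$X_v(s)=\int_0^s\Pr_{S\sim\mathcal D(s')}[v\in S]\,ds'.$$

Let $F_v$ be the distribution function of a random time obtained by picking $t$ with probability $y_{v,t}$ and then a uniform point of $J_t$. For $a\in(0,1]$ let $q_v(a)=\min\{s:F_v(s)\ge a\}$.

The function $F_v$ is continuous, and $F_v(s)\ge a$ holds exactly when $s\ge q_v(a)$.

**Lemma 4.** *The following hold for every vertex $v$, clique $Q$ and time $s\ge0$.*

1. $X_v(s)\ge p_vF_v(s)$.
2. $\sum_{u\in Q}F_u(s)\le s$. *In particular, $q_v(a)\ge a$.*
3. $\int_0^1q_v(a)\,da=\rho\,(C_v-\tfrac12)$.

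*Proof.* At $s=\rho t$, part 1 is Constraint (2). Both sides are linear on each $J_t$ and constant after $\rho H$, so part 1 holds everywhere. A stable set contains at most one vertex of $Q$, so $\sum_{u\in Q}X_u(s)\le s$. With part 1 this gives part 2. Both sides of part 3 equal the mean of the distribution $F_v$. ∎

Figure 1 shows the rounding algorithm for MSC on perfect graphs, where $\rho=1$ and all demands are 1. For $M=1,2,3$ it uses the intervals $I_M=(\frac1{M+1},\frac1M]$ and the constants

$$(g_1,c_1)=(1.51,\ 3.6),\qquad(g_2,c_2)=(1.566,\ 5),\qquad(g_3,c_3)=(1.94,\ 5).$$

The normalizing constant is

$$Z=0.278+\sum_{M=1}^3g_M\int_{I_M}\alpha\,d\alpha=0.278+\tfrac38g_1+\tfrac5{72}g_2+\tfrac7{288}g_3=1.00015\ldots>1.$$

> **Sum Coloring Algorithm (SCA)**
>
> Make one of the following random choices.
> - With probability $0.278/Z$, perform Sample.
> - With probability density $g_M\alpha/Z$ at $\alpha\in I_M$, for $M=1,2,3$, perform Blocks$(\alpha,c_M)$.
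>
> **Blocks$(\alpha,c)$**
> 1. Pick $U$ uniformly from $[0,1)$ and set $k_j=c^{\,j+U}$.
> 2. For $j=0,1,\dots$, up to and including the first $j$ with $\alpha k_j\ge n$:
>    - Apply Lemma 1 with $k=k_j$ and $N(v)=\lfloor F_v(\alpha k_j)/\alpha\rfloor$.
>    - Append the resulting $\lfloor k_j\rfloor$ stable sets to a list, in uniformly random order.
> 3. Color each vertex with the position of the first set in the list that contains it.
>
> **Sample**
> 1. Let $\tau_1<\tau_2<\cdots$ be the arrival times of a Poisson process of rate 1.
> 2. For $i=1,2,\dots$, until every vertex $v$ has $p_v$ colors:
>    - Pick $s$ uniformly from $(0,\tau_i/2)$ and draw $S_i$ from $\mathcal D(s)$.
>    - Give color $i$ to each vertex of $S_i$ that still needs a color.

**Figure 1.** The rounding algorithm.

Lemma 1 applies in Blocks because Lemma 4 gives $\sum_{v\in Q}N(v)\le\alpha k_j/\alpha=k_j$ for every clique $Q$. In the last block $F_v(\alpha k_j)=1$ for all $v$, so every vertex is colored. All blocks have size $O(n)$. Both procedures return proper colorings, since each color class lies inside a stable set.

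**Lemma 5.** *Let $\rho=1$, let all demands be 1, and let $M=\lfloor1/\alpha\rfloor$. In Blocks$(\alpha,c)$ with $c>1$, every vertex $v$ satisfies*

$$\mathbb E[f(v)]\le\frac12+\frac1{\alpha\ln c}\left[\Big(\frac12+\frac c{M+1}\Big)q_v(\alpha)+\sum_{i=2}^M\frac{q_v(i\alpha)}{i(i+1)}\right].$$

*Proof.* Put $\kappa_i=q_v(i\alpha)/\alpha$ for $1\le i\le M$. By Lemma 4, $1\le\kappa_1\le\dots\le\kappa_M$. In a block with parameter $k$, the vertex $v$ lies in $N_k=\lfloor F_v(\alpha k)/\alpha\rfloor\le M$ sets, and $N_k\ge i$ exactly when $k\ge\kappa_i$.

So $v$ is colored in the first block with $k_j\ge\kappa_1$. Call its parameter $k$. Then $\log_c(k/\kappa_1)$ is uniform on $[0,1)$, so $k$ has density $1/(k\ln c)$ on $[\kappa_1,c\kappa_1)$.

Condition on $k$. The earlier blocks contain at most $k/(c-1)$ sets in total. Within its own block, $v$ occupies $N_k\ge1$ uniformly random positions out of $\lfloor k\rfloor$. The smallest of these has mean

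$$\frac{\lfloor k\rfloor+1}{N_k+1}\le\frac k{N_k+1}+\frac12 .$$

Averaging over $k$ gives

$$\mathbb E[f(v)]\le\frac12+\frac1{\ln c}\int_{\kappa_1}^{c\kappa_1}\Big(\frac1{c-1}+\frac1{N_k+1}\Big)dk .$$

For $k\ge\kappa_1$ we have the telescoping identity

$$\frac1{N_k+1}=\frac1{M+1}+\sum_{i=2}^M\frac{\mathbf 1[k<\kappa_i]}{i(i+1)} .$$

The integral is therefore at most

$$\kappa_1+\frac{(c-1)\kappa_1}{M+1}+\sum_{i=2}^M\frac{\kappa_i-\kappa_1}{i(i+1)}=\Big(\frac12+\frac c{M+1}\Big)\kappa_1+\sum_{i=2}^M\frac{\kappa_i}{i(i+1)},$$

where we used $\sum_{i=2}^M\frac1{i(i+1)}=\frac12-\frac1{M+1}$. ∎

We now analyze Sample. The next lemma holds for all $\rho$ and all demands.

**Lemma 6.** *For every vertex $v$ there are random variables $\sigma$ and $\Gamma$ with the following properties. We have $\mathbb E[f(v)]=\mathbb E[\sigma]$. The variable $\Gamma$ is distributed as a sum of $p_v$ independent exponentials of mean 1. Almost surely, for all $b\in(0,1]$,*

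$$\sigma\le2\exp\Big(\frac{\Gamma}{2p_vb}\Big)\cdot\exp\Big(\frac1b\int_0^b\ln q_v(a)\,da\Big).\tag{7}$$

*Proof.* Imagine that the process runs forever. Call the arrival $\tau_i$ a *hit* if $v\in S_i$, and let $\sigma$ be the time of the $p_v$-th hit. Then $f(v)$ is the number of arrivals up to time $\sigma$.

The number of arrivals up to time $\tau$, minus $\tau$, is a martingale with respect to the history of the arrivals and their sets. Also, $\sigma$ is a stopping time. Optional stopping at $\min(\sigma,\tau)$ and monotone convergence give $\mathbb E[f(v)]=\mathbb E[\sigma]$.

An arrival at time $\tau$ is a hit with probability $X_v(\tau/2)/(\tau/2)$, independently of the others. So the hits form a Poisson process. By Lemma 4 and the identity $F_v(s)=\int_0^1\mathbf 1[q_v(a)\le s]\,da$, its cumulative intensity satisfies

$$\Lambda(\tau)=2\int_0^{\tau/2}\frac{X_v(s)}s\,ds\ \ge\ 2p_v\int_0^{\tau/2}\frac{F_v(s)}s\,ds\ =\ 2p_v\int_0^1\max\Big(0,\ \ln\frac{\tau}{2q_v(a)}\Big)da .$$

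The function $\Lambda$ is continuous and unbounded. Hence $\sigma$ is finite almost surely, and $\Gamma=\Lambda(\sigma)$ has the stated distribution. For every $b$, the last display gives

$$\Gamma\ge2p_v\int_0^b\ln\frac{\sigma}{2q_v(a)}\,da .$$

Solving for $\sigma$ gives (7). ∎

Since (7) holds for all $b$ at once, we may let $b$ depend on $\Gamma$. This gives the linear bound we need.

**Lemma 7.** *If $p_v=1$, then in Sample*

$$\mathbb E[f(v)]\le11.87\int_0^{1/4}q_v(a)\,da+4.274\int_{1/4}^{1/2}q_v(a)\,da+1.698\int_{1/2}^1q_v(a)\,da .$$

*Proof.* Let $r(a)$ equal $1$ on $(0,\frac14]$, $2$ on $(\frac14,\frac12]$, and $\frac{10}3$ on $(\frac12,1]$. Put

$$R_b=\exp\Big(\frac1b\int_0^b\ln r(a)\,da\Big),\qquad A_b=\int_0^b\frac{q_v(a)}{r(a)}\,da .$$

Then $R_{1/4}=1$, $R_{1/2}=\sqrt2$ and $R_1=2^{1/4}\sqrt{10/3}$. The inequality of arithmetic and geometric means, applied to $q_v/r$ on $(0,b]$, turns (7) into

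$$\sigma\le\frac{2R_b}b\,e^{\Gamma/(2b)}A_b .$$

Let $\gamma_1=\frac12\ln2$ and $\gamma_2=\gamma_1+\ln\frac53$. We take $b=\frac14$ if $\Gamma\le\gamma_1$, $b=\frac12$ if $\gamma_1<\Gamma\le\gamma_2$, and $b=1$ otherwise. Since $\Gamma$ has density $e^{-\gamma}$,

$$
\begin{aligned}
\mathbb E[\sigma]&\le8A_{1/4}\int_0^{\gamma_1}e^{\gamma}d\gamma+4\sqrt2\,A_{1/2}\int_{\gamma_1}^{\gamma_2}d\gamma+2R_1A_1\int_{\gamma_2}^\infty e^{-\gamma/2}d\gamma\\
&=8(\sqrt2-1)\,A_{1/4}+4\sqrt2\,\ln\tfrac53\;A_{1/2}+4\sqrt2\,A_1 .
\end{aligned}
$$

The last step uses $e^{-\gamma_2/2}=2^{-1/4}\sqrt{3/5}$. The three coefficients are less than $3.3138$, $2.8897$ and $5.6569$. So the coefficient of $q_v(a)$ is at most

- $3.3138+2.8897+5.6569<11.87$ on $(0,\frac14]$,
- $(2.8897+5.6569)/2<4.274$ on $(\frac14,\frac12]$,
- $0.3\cdot5.6569<1.698$ on $(\frac12,1]$. ∎

It remains to combine the two bounds.

**Lemma 8.** *In SCA, every vertex satisfies $\mathbb E[f(v)]\le3.3\,C_v-1.15$.*

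*Proof.* Write $q=q_v$. Since $\ln3.6>1.2809$ and $\ln5>1.6094$, Lemma 5 bounds $\mathbb E[f(v)]-\frac12$ in Blocks$(\alpha,c_M)$ by $B_M(\alpha)/\alpha$, where

$$
\begin{aligned}
B_1(\alpha)&=1.796\,q(\alpha),\\
B_2(\alpha)&=1.347\,q(\alpha)+0.104\,q(2\alpha),\\
B_3(\alpha)&=1.088\,q(\alpha)+0.104\,q(2\alpha)+0.052\,q(3\alpha).
\end{aligned}
$$

Let $B_0$ be the bound of Lemma 7. The factor $\alpha$ in the density of SCA cancels the factor $1/\alpha$. As $Z>1$, we get

$$\mathbb E[f(v)]\le\frac12+0.278\,B_0+\sum_{M=1}^3g_M\int_{I_M}B_M(\alpha)\,d\alpha .$$

Substitute $a=i\alpha$ in each term $q(i\alpha)$. This divides the coefficient of the term by $i$ and moves its range to $iI_M$. The new ranges are $2I_2=(\frac23,1]$, $2I_3=(\frac12,\frac23]$ and $3I_3=(\frac34,1]$. The total coefficient of $q(a)$ is as follows.

| Range of $a$ | From Sample | From $q(\alpha)$ | From $q(2\alpha)$ and $q(3\alpha)$ | Total is below |
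|---|---|---|---|---|
| $(0,\frac14]$ | $0.278\cdot11.87$ | 0 | 0 | 3.2999 |
| $(\frac14,\frac13]$ | $0.278\cdot4.274$ | $1.94\cdot1.088$ | 0 | 3.2989 |
| $(\frac13,\frac12]$ | $0.278\cdot4.274$ | $1.566\cdot1.347$ | 0 | 3.2976 |
| $(\frac12,\frac23]$ | $0.278\cdot1.698$ | $1.51\cdot1.796$ | $1.94\cdot0.104/2$ | 3.2849 |
| $(\frac23,\frac34]$ | $0.278\cdot1.698$ | $1.51\cdot1.796$ | $1.566\cdot0.104/2$ | 3.2655 |
| $(\frac34,1]$ | $0.278\cdot1.698$ | $1.51\cdot1.796$ | $1.566\cdot0.104/2+1.94\cdot0.052/3$ | 3.2991 |

Every total is below 3.3. By Lemma 4,

$$\mathbb E[f(v)]\le\tfrac12+3.3\int_0^1q(a)\,da=\tfrac12+3.3\,(C_v-\tfrac12)=3.3\,C_v-1.15.\qquad∎$$

*Proof of Theorem 1.* By Lemma 8, (6) and $W\ge1$, the expected cost of SCA is at most

$$3.3\,(\xi+\tfrac14)-1.15\,W\le3.3\,\xi-0.325\,W .$$

Since $\xi\le nW$, Markov's inequality shows that one run has cost at most $3.3\,\xi$ with probability at least $1/(11n)$. We repeat SCA until this happens. The output then costs at most $3.3\,\mathrm{LP}\le3.3\,\mathrm{OPT}$.

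Blocks runs in polynomial time. Sample makes $\max_vf(v)\le\sum_vf(v)$ iterations, which is polynomial in expectation by Lemma 7.

Finally, we described the procedures with real random variables. Drawing them to polynomially many bits changes the output of a run with probability at most $1/(100n)$. So each run still succeeds with probability $\Omega(1/n)$. ∎

## 5 Proof of Theorem 2

We may assume $\rho\le n$, since a heaviest vertex is an $n$-approximate stable set. Apply Lemma 3 and perform Sample.

Take $b=1$ in (7). By the inequality of arithmetic and geometric means and Lemma 4,

$$\mathbb E[f(v)]\le2\,\mathbb E\big[e^{\Gamma/(2p_v)}\big]\int_0^1q_v(a)\,da=2\Big(1-\frac1{2p_v}\Big)^{-p_v}\rho\,\Big(C_v-\frac12\Big).$$

Bernoulli's inequality gives $(1-\frac1{2p_v})^{p_v}\ge\frac12$. Hence $\mathbb E[f(v)]\le4\rho\,(C_v-\frac12)$. By (6), the expected cost is at most

$$4\rho\,\Big(\xi+\frac14-\frac W2\Big)\le4\rho\,\Big(\xi-\frac W4\Big).$$

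Since $\xi\le HW$, one run has cost at most $4\rho\,\xi\le4\rho\,\mathrm{OPT}$ with probability at least $1/(4H)$. We repeat until this happens. Each run makes at most $4\rho nH$ iterations in expectation, and finite precision is handled as in Theorem 1. ∎

## 6 The Maximum $k$-Colorable Subgraph Problem

Here there is a single time-stamp $k\le n$, and the LP becomes

$$\max\Big\{\sum_vw_vz_v\ :\ \sum_{S\in\mathcal S}x_S\le k,\quad z_v\le\sum_{S\ni v}x_S,\quad0\le z_v\le1,\quad x\ge0\Big\}.$$

This is a relaxation of MkCS. Separation for its dual is a maximum-weight stable set problem. So on a perfect graph we can find an optimal solution with polynomial support in polynomial time [GLS88]. For every clique $Q$ we have $\sum_{v\in Q}z_v\le k$.

*Proof of Theorem 3.* We use two procedures.

- *Sampling.* Draw $k$ stable sets independently, each time picking $S$ with probability $x_S/k$. A vertex $v$ is covered with probability at least $1-(1-z_v/k)^k\ge1-e^{-z_v}$.
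- *Threshold $\alpha$.* The vertices with $z_v\ge\alpha$ contain no clique larger than $k/\alpha$. Cover them by $\lfloor k/\alpha\rfloor\ge k$ stable sets using Lemma 1, and keep $k$ of these sets uniformly at random. Each such vertex is covered with probability at least $\alpha$.

Give Sampling the mass $\eta=0.865$. Give the thresholds $\alpha\in[0.6,1]$ the density $(0.65-\eta e^{-\alpha})/\alpha$, which is positive on this interval.

We first bound the total mass. The function $e^{-\alpha}/\alpha$ is convex, so the midpoint rule gives

$$\int_{0.6}^1\frac{e^{-\alpha}}\alpha\,d\alpha\ge0.2\Big(\frac{e^{-0.7}}{0.7}+\frac{e^{-0.9}}{0.9}\Big)>0.2322 .$$

The total mass is therefore at most $0.865+0.65\ln\frac53-0.865\cdot0.2322<0.997$.

Next we bound the coverage of a vertex with $z_v=z$, weighting each procedure by its mass. Note that $\eta(1-e^{-0.6})>0.39=0.65\cdot0.6$. If $z\le0.6$, concavity shows that Sampling alone contributes $\eta(1-e^{-z})\ge0.65z$. If $z>0.6$, the two procedures together contribute at least

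$$\eta(1-e^{-z})+\int_{0.6}^z\big(0.65-\eta e^{-\alpha}\big)d\alpha=\eta(1-e^{-0.6})+0.65\,(z-0.6)\ge0.65z .$$

After we normalize the masses to a probability distribution, each vertex is covered with probability at least $0.65z_v/0.997\ge0.651z_v$. So the expected weight is at least $0.651$ times the LP value. The margin over $0.65$ absorbs the use of finite precision. ∎
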